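# Three circles and the convergence of currents under skew products of Hénon maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pal and Verma proved that, for a compact family of Hénon maps, every limit of the normalized pullbacks of a truncated positive closed current is a multiple of the fibered Green current. We give a short proof. Hadamard's three circles inequality shows that the potential of a limit is constant on the set of bounded orbits, and one-variable potential theory then identifies it. No capacity, volume or exponential integrability estimate is used, and no potential has to be normalized.

## 1. Introduction

Let $M$ be a compact metric space and $\sigma:M\to M$ a continuous map. For $\nu\in M$, let $H_\nu$ be the composition of $N$ generalized Hénon maps
$$(x,y)\mapsto\big(y,\ p_{j,\nu}(y)-a_j(\nu)x\big),\qquad 1\le j\le N.$$
Here $p_{j,\nu}$ is monic of fixed degree $d_j\ge2$, $a_j(\nu)\ne0$, and all coefficients are continuous in $\nu$. Put $d=d_1\cdots d_N$ and $dd^c=\frac i\pi\partial\bar\partial$. Fix $\lambda\in M$ and set
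$$f_n=H_{\sigma^{n-1}\lambda}\circ\cdots\circ H_\lambda,\qquad K=\{z\in\mathbb C^2:(f_n(z))_n\text{ is bounded}\},$$
$$G=\lim_{n\to\infty}d^{-n}\log^+\|f_n\|,\qquad \mu^+_\lambda=dd^cG.$$
The existence of $G$ is proved in §2.

Let $T$ be a positive $(1,1)$-current on an open set $\Omega\subset\mathbb C^2$. Let $\psi\in C_c^\infty(\Omega)$ satisfy $\psi\ge0$ and $\operatorname{supp}\psi\cap\operatorname{supp}dT=\emptyset$. After shrinking $\Omega$, we may assume that $T$ is closed.

**Theorem** (Pal–Verma [PV1, Theorem 1.3]). *The sequence $S_n=d^{-n}f_n^*(\psi T)$ is weakly relatively compact, so it has limit points. Each limit point equals $c\,\mu_\lambda^+$ for some constant $c\ge0$.*

The words "positive multiple" in [PV1] must be read as $c\ge0$, since $c=0$ can occur with $\psi T\neq0$. In §5 we give an example and compute all the constants $c$. This decides exactly when $c>0$, and it also yields the convergence statement [PV1, Proposition 1.4].

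### Previous proofs

For a single map the theorem is due to Bedford and Smillie [BS, Theorem 1.6]. Their short estimates show that limit points exist, are closed, and are supported in $K$. The difficulty is to identify them. I know of two ways in which this has been done for families.

1. The proof in [PV1] normalizes the potentials of a limit and of all its pushforwards, and estimates them uniformly near infinity. It then treats the exterior, the interior and the boundary of $K$ separately. The interior requires a capacity bound for sublevel sets, the area–capacity inequality and a Jacobian bound.

2. The shortest route known to me uses the fact that $K$ carries only one positive closed current of mass one. For a single map this is due to Fornæss and Sibony [FS]. Dinh and Sibony gave a quantitative proof [DS2, §6], which Pal and Verma extended to families [PV2, Theorems 1.4 and 1.7]. It needs conservation of mass under normalized pushforward on $\mathbb P^2$, and uniform bounds for quasi-potentials near the attracting point at infinity. It then combines a bound on the densities of transported measures with the uniform exponential integrability of d.s.h. functions.

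Both routes control a sequence of normalized potentials near infinity. Both also show that these potentials can be very negative only on sets of very small volume.

### What is new

The contribution is a proof that needs neither of these steps. For a potential $u$ of a limit and any $z,w\in K$, we obtain directly
$$u(w)\le\sup_{B(z,\varepsilon)}u+O(nd^{-n}).$$
Hence $u$ is constant on $K$ (Lemma 1). Additive constants cancel in this inequality, so nothing needs normalizing. An upper bound for masses suffices, and interior and boundary points are treated alike. What remains is the uniqueness of the Green function of a plane compact set (Lemma 2).

I have not found this argument in the literature. The filtration in §2 and Steps 1 and 2 of §4 are standard, and are proved here for completeness. No dynamical result is quoted. Unlike the method of [DS2] for closed currents, the argument gives no rate of convergence.

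## 2. Preliminaries

Write $\|(x,y)\|=\max(|x|,|y|)$, and let $B(z,r)$ be the closed ball for this norm. Put
$$\rho=\tfrac12\log(1+|x|^2+|y|^2),\qquad\omega=dd^c\rho.$$
Let $\mathcal L_m$ be the set of plurisubharmonic (psh) functions $u\not\equiv-\infty$ on $\mathbb C^2$ such that $u-m\rho$ is bounded above. The union $\mathcal L=\bigcup_m\mathcal L_m$ is stable under composition with polynomial automorphisms.

### Classical tools

**(A) Three circles.** If $v\in\mathcal L_m$ and $0<r\le s$, then
$$\sup_{B(z,s)}v\le\sup_{B(z,r)}v+m\log(s/r).$$
Indeed, $t\mapsto\sup_{B(z,e^t)}v$ is convex and is at most $mt+O(1)$ as $t\to+\infty$. So its slope never exceeds $m$.

**(B) Existence of potentials** (Lelong [L]). A positive closed $(1,1)$-current $S$ on $\mathbb C^2$ with mass $\int S\wedge\omega\le m$ equals $dd^cu$ for some $u\in\mathcal L_m$. Two potentials of $S$ in $\mathcal L$ differ by a constant.

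**(C) Riesz representation** (see [R, §3.7]). Let $v$ be subharmonic on $\mathbb C$, harmonic off a compact set $E$, and bounded above by $O(\log|t|)$ at infinity. Then
$$v(t)=\int\log|t-s|\,d\tau(s)+\text{const},$$
where $\tau=dd^cv$ is a finite positive measure on $E$. The harmonic term in the Riesz decomposition is constant by Liouville's theorem.

### The Green function

Put
$$V_R=B(0,R),\qquad V_R^+=\{|y|\ge\max(|x|,R)\},\qquad V_R^-=\{|x|\ge\max(|y|,R)\},$$
and $W_R^\pm=V_R\cup V_R^\pm$. Throughout, $R>1$ is sufficiently large. By compactness of $M$, all constants below are independent of the parameters.

Consider one factor $h(x,y)=(x',y')=(y,p(y)-ax)$. On $V_R^+$ we have $|y'|\ge2|y|$, and $|y'|$ is comparable to $|y|^{\deg p}$. Also $h(V_R)\subset\{|x|\le R\}\subset W_R^+$. Thus $h$ maps $V_R^+$ into its interior and $W_R^+$ into itself, and $\rho\circ h-(\deg p)\rho$ is bounded on $W_R^+$. The same holds for $h^{-1}(x,y)=((p(x)-y)/a,\,x)$, with $x,y$ exchanged and $+$ replaced by $-$.

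Hence $d^{-1}\rho\circ H_\nu^{\pm1}-\rho$ is uniformly bounded on $W_R^\pm$. Take any sequence $(\nu_i)$ in $M$, fix a sign, and put $F_n=H_{\nu_n}^{\pm1}\circ\cdots\circ H_{\nu_1}^{\pm1}$, with $F_0=\mathrm{id}$. Summing a geometric series gives
$$\big|d^{-n}\rho\circ F_n-d^{-k}\rho\circ F_k\big|\le C_R\,d^{-k}\quad\text{on }W_R^\pm,\qquad0\le k\le n.\tag{1}$$

In particular $d^{-n}\rho\circ f_n$ converges locally uniformly. Its limit $G\geq 0$ is continuous and psh, and $G-\rho$ is bounded on $V_R^+$. For $z\in W_R^+$ there are two possibilities.

* The orbit of $z$ stays in $V_R$. Then $z\in K$ and $G(z)=0$.
* The orbit enters $V_R^+$. Then $f_n\to\infty$ uniformly near $z$. Near $z$, the function $G$ is the uniform limit of $d^{-n}\log|y\circ f_n|$, so it is pluriharmonic. Moreover $G(z)\ge d^{-k}(\rho(f_k(z))-C_R)>0$ for large $k$.

Since $R$ can be arbitrarily large, $K=\{G=0\}$ and $G$ is pluriharmonic off $K$. We have also shown that
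$$K\cap V_R^+=\emptyset,\qquad f_n(K\cap V_R)\subset V_R\quad(n\ge0).\tag{2}$$

## 3. Two lemmas

**Lemma 1.** *Let $u$ be psh on $\mathbb C^2$. Suppose there is $m$ such that $d^n\,u\circ f_n^{-1}\in\mathcal L_m$ for all $n$. Then $u$ is constant on $K$, the value $-\infty$ being allowed.*

*Proof.* Let $z,w\in K$, and choose $R$ with $z,w\in V_R$. By (2) both orbits stay in $V_R$, so $f_n(w)\in B(f_n(z),2R)$.

Let $A\ge1$ be a common Lipschitz constant for the maps $H_\nu^{-1}$ on $V_{R+1}$, and let $0<\varepsilon<1$. Going back along the orbit of $z$ one step at a time gives
$$f_n^{-1}\big(B(f_n(z),\varepsilon A^{-n})\big)\subset B(z,\varepsilon).$$
Apply (A) to $u\circ f_n^{-1}\in\mathcal L_{m/d^n}$, with centre $f_n(z)$ and radii $\varepsilon A^{-n}$ and $2R$. We get
$$u(w)\le\sup_{B(z,\varepsilon)}u+\frac m{d^n}\log\frac{2RA^n}{\varepsilon}.$$
Let $n\to\infty$ and then $\varepsilon\to0$. Upper semicontinuity gives $u(w)\le u(z)$. Now exchange $z$ and $w$. ∎

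The Lipschitz bound for inverse maps also appears in [DS2, PV2], where it controls densities of measures. Balls inside iterated images are used for endomorphisms of $\mathbb P^k$ in [DS1].

The next lemma is classical potential theory on lines. Its nearest-point argument is the usual proof of the continuity principle [R, §3.1].

**Lemma 2.** *Let $u\in\mathcal L$ be pluriharmonic off $K$ and equal to a constant $b\in[-\infty,\infty)$ on $K$. Then $b$ is finite and $u=b+cG$ for some $c\ge0$.*

*Proof.* Call a line $L=\{(\alpha t+\beta,t):t\in\mathbb C\}$ *steep* if $|\alpha|<1$. Outside a compact set, such a line lies in $V_R^+$. So $E=K\cap L$ is compact, and $g=G|_L$ equals $\log|t|+O(1)$ at infinity. The set $E$ is nonempty, since otherwise $g$ would be a nonconstant positive harmonic function on $\mathbb C$.

Represent $v=u|_L$ as in (C), and put $c_L=\tau(E)\ge0$. The function $v-c_Lg$ is upper semicontinuous and equals $b$ on $E$. It is harmonic off $E$ and bounded near $\infty$, so it extends harmonically across $\infty$. The maximum principle gives $v-c_Lg\le b$. In particular $b$ is finite, and therefore $\tau$ has no atoms.

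For the reverse inequality, let $t\notin E$ tend to $t_0\in E$, and let $t^*$ be a point of $E$ nearest to $t$. Then $t^*\to t_0$ and
$$v(t)-b=v(t)-v(t^*)=\int_E\log\frac{|t-s|}{|t^*-s|}\,d\tau(s).$$
The integrand tends to $0$ for $s\ne t_0$. It is at least $-\log2$, because $|t^*-s|\le|t^*-t|+|t-s|\le2|t-s|$. Fatou's lemma gives $\liminf v(t)\ge b$. Since $g(t)\to0$, the minimum principle gives $v-c_Lg\ge b$.

Thus $(u-b)/G$ is a nonnegative constant on $L\setminus K$ for every steep line $L$. Given two points outside $K$, both are joined by steep lines to the point $(0,t)\notin K$ when $t$ is large. Hence $(u-b)/G$ is constant on $\mathbb C^2\setminus K$. ∎

## 4. Proof of the theorem

Steps 1 and 2 follow Bedford and Smillie [BS].

**Step 1: mass.** Let $0\le\chi\in C_c^\infty(\Omega)$, and let $F$ be any composition of $n$ maps $H_\nu$. Changing variables and integrating by parts,
$$\int d^{-n}F^*(\chi T)\wedge\omega=\int\big(d^{-n}\rho\circ F^{-1}\big)\,dd^c\chi\wedge T\le m(\chi).\tag{3}$$
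The bound $m(\chi)$ is independent of $n$ and $F$, by (1) with $k=0$. Taking $\chi=\psi$ shows that the positive currents $S_n$ have bounded mass. So the sequence is weakly relatively compact. Let $S=\lim S_{n_j}$ be a limit point.

**Step 2: $S$ is supported in $K$ and is closed.** Near a point outside $K$ we have $f_n\to\infty$ uniformly. Since $\psi$ has compact support, $S_n$ vanishes there for large $n$. Hence $\operatorname{supp}S\subset K$.

Let $\alpha$ be a test $(1,0)$-form, and put $\alpha_n=(f_n)_*\alpha$. Choose $\chi$ as in Step 1 with $\chi=1$ near $\operatorname{supp}\psi$. Integration by parts and the Cauchy–Schwarz inequality give
$$|\langle S_n,\bar\partial\alpha\rangle|=d^{-n}\Big|\int T\wedge\bar\partial\psi\wedge\alpha_n\Big|\le d^{-n}\Big(\int T\wedge i\partial\psi\wedge\bar\partial\psi\Big)^{1/2}\Big(\int\chi T\wedge i\alpha_n\wedge\bar\alpha_n\Big)^{1/2}.$$
The last integral equals $\int f_n^*(\chi T)\wedge i\alpha\wedge\bar\alpha$. It is $O(d^n)$ by (3), since $i\alpha\wedge\bar\alpha\le C\omega$. So the right side is $O(d^{-n/2})$, and $\bar\partial S=0$. As $S$ is real, $dS=0$.

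**Step 3: identification.** Put $m=m(\psi)$. For fixed $k\geq 0$, the positive closed current
$$d^k(f_k)_*S=\lim_j\,d^{-(n_j-k)}\big(f_{n_j}\circ f_k^{-1}\big)^*(\psi T)$$
has mass at most $m$, by (3) and lower semicontinuity of mass.

By (B), we can write $S=dd^cu$ with $u\in\mathcal L$. The function $d^k\,u\circ f_k^{-1}$ lies in $\mathcal L$ and is a potential of $d^k(f_k)_*S$. By (B) again, it lies in $\mathcal L_m$.

Lemma 1 now shows that $u$ is constant on $K$. By Step 2, $u$ is pluriharmonic off $K$. Lemma 2 gives $u=b+cG$ with $c\ge0$, so $S=c\,\mu_\lambda^+$. ∎

## 5. Complement: the constants

This section is not needed for the theorem.

Call $\xi=(\xi_1,\xi_2,\dots)\in M^{\mathbb N}$ a *limit past* of $\lambda$ if there are $n_j\to\infty$ with $\sigma^{n_j-k}\lambda\to\xi_k$ for every $k\ge1$. By (1), the limit
$$G_\xi^-=\lim_{k\to\infty}d^{-k}\rho\circ H_{\xi_k}^{-1}\circ\cdots\circ H_{\xi_1}^{-1}$$
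exists and is continuous and psh. Put $\mu_\xi^-=dd^cG_\xi^-$. As usual, $T\wedge\mu_\xi^-$ denotes the positive measure $dd^c(G_\xi^-T)$ on $\Omega$.

**Proposition.** *The limit points of $(S_n)$ are exactly the currents*
$$\Big(\int\psi\,T\wedge\mu_\xi^-\Big)\,\mu_\lambda^+,\qquad\xi\text{ a limit past of }\lambda.$$
*In particular, $(S_n)$ converges whenever $(\sigma^n\lambda)$ converges. This covers the cases where $\sigma$ is the identity or a contraction.*

*Proof.* By the theorem and compactness of $M^{\mathbb N}$, every sequence of integers tending to infinity has a subsequence $(n_j)$ that defines a limit past $\xi$ and satisfies $S_{n_j}\to c\mu_\lambda^+$. It suffices to compute $c$ for such a subsequence.

Choose $R$ with $\operatorname{supp}\psi\subset V_R$. Then $\mu_\lambda^+$ and all the $S_n$ are supported in $W_R^-$. Let $\ell$ be a smooth subharmonic function of $x$ alone, equal to $\log|x|$ for $|x|\ge1$. The support of $dd^c\ell$ meets $W_R^-$ in a compact set. Each function $G(x,\cdot)=\log|y|+O(1)$ has Riesz mass one, so Fubini's theorem gives $\int\mu_\lambda^+\wedge dd^c\ell=1$. Therefore
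$$c=\lim_j\int S_{n_j}\wedge dd^c\ell=\lim_j\int\big(d^{-n_j}\ell\circ f_{n_j}^{-1}\big)\,dd^c\psi\wedge T.$$
Since $\ell-\rho$ is bounded on $W_R^-$, we may replace $\ell$ by $\rho$ in the last limit.

By (1), for $n_j\ge k$ the function $d^{-n_j}\rho\circ f_{n_j}^{-1}$ differs on $V_R$ by at most $C_Rd^{-k}$ from
$$d^{-k}\rho\circ H_{\sigma^{n_j-k}\lambda}^{-1}\circ\cdots\circ H_{\sigma^{n_j-1}\lambda}^{-1}.$$
Letting $j\to\infty$ and then $k\to\infty$ shows that it converges to $G_\xi^-$ uniformly on $V_R$. Hence
$$c=\int G_\xi^-\,dd^c\psi\wedge T=\int\psi\,T\wedge\mu_\xi^-.$$
Finally, if $\sigma^n\lambda\to\lambda_0$, the only limit past is $(\lambda_0,\lambda_0,\dots)$. ∎

Thus $c>0$ exactly when $T\wedge\mu_\xi^-$ gives positive mass to $\{\psi>0\}$. This can fail, even for a single map. If $\operatorname{supp}\psi\subset V_R^-$, then $S_n$ is supported in $\{|x|\ge2^nR\}$, so $S_n\to0$ for every $T$.

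## References

[BS] E. Bedford and J. Smillie, *Polynomial diffeomorphisms of $\mathbb C^2$. III. Ergodicity, exponents and entropy of the equilibrium measure*, Math. Ann. 294 (1992), 395–420.

[DS1] T.-C. Dinh and N. Sibony, *Equidistribution towards the Green current for holomorphic maps*, Ann. Sci. Éc. Norm. Supér. 41 (2008), 307–336; arXiv:math/0609686.

[DS2] T.-C. Dinh and N. Sibony, *Rigidity of Julia sets for Hénon type maps*, J. Mod. Dyn. 8 (2014), 499–548; arXiv:1301.3917.

[FS] J. E. Fornæss and N. Sibony, *Complex dynamics in higher dimensions*, in Complex Potential Theory (Montreal, 1993), Kluwer, 1994, 131–186.

[L] P. Lelong, *Fonctions entières ($n$ variables) et fonctions plurisousharmoniques d'ordre fini dans $\mathbb C^n$*, J. Analyse Math. 12 (1964), 365–407.

[PV1] R. Pal and K. Verma, *Dynamical properties of families of holomorphic mappings*, Conform. Geom. Dyn. 19 (2015), 323–350. Numbering follows the arXiv version of April 2015.

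[PV2] R. Pal and K. Verma, *Ergodic properties of families of Hénon maps*, arXiv:1708.06247.

[R] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
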